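# Studentization and the size of Bonferroni outlier tests in linear models

Claude

*Autonomous unpublished manuscript*

**Abstract:** The standard test for an outlier in a normal linear model compares the largest Studentized residual with a Bonferroni critical value. Its size is at most the nominal level $\alpha$. How far below $\alpha$ it falls depends on the design, and has so far been assessed one design at a time. We study the worst case. With $n$ observations and $d$ residual degrees of freedom, the size is at least $1-(1-\alpha/n)^d$ for every design. The exponent $d$ cannot be increased, and the bound is asymptotically attained at every fixed level. The proof rests on a comparison that holds for arbitrary correlations: at a common marginal level, tests normalized by the length of the data vector have a familywise error rate at least as large as that of the corresponding Gaussian tests. The comparison also extends the pairwise inequality of Doornbos and Prins for slippage tests to any number of samples. For multivariate responses, including Wilks's test, the size is at least $d\alpha/[n+(d-1)\alpha]$ for every design.

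## 1. Introduction

A routine step in regression analysis is to test whether the most extreme residual is too large for the model. The test goes back to Pearson and Chandra Sekar [14] and Grubbs [12] for a single sample, and to Wilks [19] for multivariate data; see [2] for a survey. The null distribution of the largest Studentized residual depends on the whole design matrix and is rarely tractable. In practice, therefore, each of the $n$ residuals is tested at level $\alpha/n$. This keeps the size below $\alpha$, but does not say how much of the level is wasted.

The accuracy of this approximation is an old question. It is exact when no two residuals can exceed the critical value together [14, 18]. For one-sided slippage tests, Doornbos and Prins [9] proved that two exceedances are negatively correlated, which places the size between $\alpha-\alpha^2/2$ and $\alpha$; see also [7]. For a general linear model, Ellenberg [10] evaluated the second Bonferroni inequality, which requires a bivariate probability for each pair of residuals. Cook and Prescott [6] gave a simpler bound computed from the residual correlations. Doornbos [8] recovered the bound $\alpha-\alpha^2/2$ when all these correlations are below tabulated values. Each of these results has to be checked on the design at hand, and each deteriorates as residuals become highly correlated.

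The only guarantee for all designs that we know of comes from analysis on the sphere. The inequality of Carlen, Lieb and Loss [5], in the form given by Barthe, Cordero-Erausquin and Maurey [3], implies that the size is at least $1-(1-\alpha/n)^{d/2}$, where $d$ is the number of residual degrees of freedom. This never guarantees more than half of the nominal level. For general functions on the sphere, the factor $1/2$ in their inequality cannot be removed [5]. If the error variance is known, on the other hand, the Brascamp–Lieb inequality [1, 4] gives the exponent $d$.

This leaves three questions. First, what is the smallest size over all designs, and does estimating the variance lower it? Second, does the inequality of Doornbos and Prins hold for all the deviates jointly? Third, is there a guarantee for multivariate responses that depends on neither the design nor the dimension?

### 1.1. Setup and main idea

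Let $Y=X\beta+\varepsilon$, with $\varepsilon\sim N(0,\sigma^2I_n)$ and $X$ fixed. Let $H$ be the orthogonal projection onto the column space of $X$, and suppose $d=n-\operatorname{rank}X\ge2$. Put $c_i=1-H_{ii}$. An observation with $c_i=0$ has residual zero and cannot be tested, so we assume that all $c_i>0$. With $e=(I-H)Y$, define

$$r_i=\frac{e_i}{\sqrt{c_i}\,|e|},\qquad i=1,\ldots,n. \tag{1.1}$$

The internally Studentized residual is $\sqrt d\,r_i$ and the externally Studentized residual is $\sqrt{d-1}\,r_i/\sqrt{1-r_i^2}$. Both lead to the same tests as $r_i$.

Let $L$ be an $n\times d$ matrix whose columns are an orthonormal basis of the residual space. Its $i$th row is $\sqrt{c_i}\,u_i^T$ for a unit vector $u_i\in\mathbb R^d$, and $L^TL=I_d$ gives

$$\sum_{i=1}^n c_iu_iu_i^T=I_d,\qquad \sum_{i=1}^n c_i=d. \tag{1.2}$$

Since $e=LL^T\varepsilon$, we have $r_i=\langle\theta,u_i\rangle$, where $\theta=L^T\varepsilon/|L^T\varepsilon|$ is uniform on the unit sphere of $\mathbb R^d$. The correlation of $e_i$ and $e_j$ is $\rho_{ij}=\langle u_i,u_j\rangle$.

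The rejection region is thus a union of spherical caps. With known variance it would be a union of half-spaces. The main idea is to split the sample space according to which test is the most significant. The conditional probability of the $i$th piece, given $r_i$, is increasing in $r_i$. By a Neyman–Pearson argument, the cap therefore captures at least as much of that piece as a half-space of the same probability does.

**Notation** Throughout, $\theta$ is uniform on the unit sphere of $\mathbb R^d$ and $G$ is standard normal in $\mathbb R^d$. Their coordinates are $\theta_j$ and $G_j$.

### 1.2. Outline of the remaining sections

Section 2 proves the comparison between Studentized and Gaussian tests. Section 3 applies it to linear models, obtains the exponent $d$, and shows that the resulting bound is sharp. Section 4 proves the joint form of the inequality of Doornbos and Prins. Section 5 treats multivariate responses by a different method, based on a correlation inequality for pairs of tests. Section 6 summarizes the results and states what they leave undetermined. The lemmas are proved in the Appendix.

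## 2. Comparison of Studentized and Gaussian tests

### 2.1. Main results

A spherically symmetric vector with no atom at the origin can be written as $R\theta$, with $R>0$ independent of $\theta$. Among all such vectors, the one with constant $R$ has the largest familywise error rate in the following sense.

**Theorem 2.1.** *Let $u_1,\ldots,u_k$ be distinct unit vectors in $\mathbb R^d$, $d\ge2$, and let $R>0$ be independent of $\theta$. Suppose $z_1,\ldots,z_k>0$ satisfy*

$$z_i\langle u_i,u_j\rangle\le z_j\qquad\text{for all } i,j, \tag{2.1}$$

*and $t_1,\ldots,t_k\in(0,1)$ satisfy $P(\theta_1>t_i)=P(R\theta_1>z_i)$. Then*

$$P\big(R\langle\theta,u_i\rangle>z_i\text{ for some }i\big)\le P\big(\langle\theta,u_i\rangle>t_i\text{ for some }i\big). \tag{2.2}$$

**Remark.** Condition (2.1) holds if the $z_i$ are equal, and also if $\langle u_i,u_j\rangle\le0$ for all $i\ne j$. It cannot be dropped. One cap can lie inside another with a different center, whereas neither of the corresponding half-spaces contains the other.

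**Corollary 2.1.** *Let $u_1,\ldots,u_k$ be any unit vectors in $\mathbb R^d$, $d\ge2$. If $P(|\theta_1|>t)=P(|G_1|>z)\in(0,1)$, then*

$$P\big(\max_i|\langle G,u_i\rangle|>z\big)\le P\big(\max_i|\langle\theta,u_i\rangle|>t\big).$$

*The same holds with all absolute values removed, provided the common marginal probability is less than $1/2$.*

### 2.2. Preliminaries

Under the conditions of Theorem 2.1, define

$$C_i=\big\{x\in\mathbb R^d:\ \langle x,u_i\rangle/z_i\ge\langle x,u_j\rangle/z_j\text{ for all }j\big\}.$$

These are convex cones that cover $\mathbb R^d$. The vectors $u_i/z_i$ are distinct, so any two of the cones meet within a hyperplane. Hence $\theta$ belongs to exactly one of them almost surely.

**Lemma 2.1.** *For each $i$, there is a nondecreasing function $N_i$ on $(-1,1)$ such that $P(\theta\in C_i\mid\langle\theta,u_i\rangle=x)=N_i(x)$.*

For equal $z_i$, this is the monotonicity behind the Bishop–Gromov volume comparison for neighborhoods of a set [11]. Passing from caps to half-spaces by integrating over the radius is standard in simultaneous inference; see, for example, [13]. The step added here is to match the marginal probabilities and compare the two regions cone by cone.

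### 2.3. Proofs of the main results

*Proof of Theorem 2.1.* On $C_i$, the maximum of $\langle\theta,u_j\rangle/z_j$ is attained at $j=i$. Put $w_i(x)=P(Rx>z_i)$. Since $R$ is independent of $\theta$, the left side of (2.2) equals

$$\sum_iP\big(\theta\in C_i,\ R\langle\theta,u_i\rangle>z_i\big)=\sum_iE\big[N_i(\theta_1)\,w_i(\theta_1)\big].$$

Since $N_i$ is nondecreasing and $0\le w_i\le1$,

$$\big[N_i(x)-N_i(t_i)\big]\,\big[\mathbf 1\{x>t_i\}-w_i(x)\big]\ge0,\qquad -1<x<1.$$

By the choice of $t_i$, the second factor has mean zero at $x=\theta_1$. Taking expectations gives

$$E\big[N_i(\theta_1)\,w_i(\theta_1)\big]\le E\big[N_i(\theta_1)\mathbf 1\{\theta_1>t_i\}\big]=P\big(\theta\in C_i,\ \langle\theta,u_i\rangle>t_i\big).$$

The events on the right are almost surely disjoint, and each is contained in the event on the right side of (2.2). Summing over $i$ completes the proof. □

*Proof of Corollary 2.1.* Write $G=R\theta$ with $R=|G|$. Apply Theorem 2.1 with all $z_i=z$, to the distinct vectors among $\pm u_i$ in the two-sided case and among $u_i$ in the one-sided case. □

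### 2.4. Example

**Example 2.1** (Marginal screening). Suppose a response with iid normal coordinates is regressed separately on each of $k$ fixed predictors, with an intercept. The $k$ sample correlations have the form $\langle\theta,u_i\rangle$, where $u_i$ is the $i$th predictor after centering and normalizing. By Corollary 2.1, the familywise error rate of the $k$ two-sided $t$ tests at a common level is at least that of $k$ normal tests with the same correlation matrix. A common level calibrated to the multivariate normal distribution is therefore never strictly conservative for these $t$ tests.

## 3. Outlier tests in linear models

### 3.1. Main results

For $p\in(0,1)$, let $t$ satisfy $P(|\theta_1|>t)=p$, and let $S(p)=P(\max_i|r_i|>t)$. The Bonferroni test at nominal level $\alpha$ has size $S(\alpha/n)$. For the one-sided test, $S(p)$ is defined in the same way without absolute values, for $p<1/2$. The next two theorems hold for both tests.

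**Theorem 3.1.** *For every design with $n$ observations and $d\ge2$ residual degrees of freedom,*

$$1-(1-p)^d\le S(p)\le np. \tag{3.2}$$

*In particular, the size of the Bonferroni test lies between $1-e^{-\alpha d/n}$ and $\alpha$.*

Let $S_*(n,d,p)$ be the infimum of $S(p)$ over all such designs.

**Theorem 3.2.** *The following statements hold.*

a) *For all $n\ge d\ge2$, $S_*(n,d,p)\le dp$. Hence $S_*(n,d,p)\sim dp$ as $p\to0$, and the exponent $d$ in (3.2) cannot be replaced by a larger number.*

b) *If $\alpha\in(0,1)$ is fixed, $d\to\infty$ and $d/n\to b\in(0,1]$, then $S_*(n,d,\alpha/n)\to1-e^{-b\alpha}$.*

**Remark.** (1) If $p_0$ is the smallest of the $n$ individual two-sided $p$-values, then by (3.2) the exact $p$-value of the largest residual lies between $1-(1-p_0)^d$ and $np_0$.

(2) If an independent variance estimate with $\nu$ degrees of freedom is pooled into the denominator of (1.1), then $\theta$ is uniform on the sphere of $\mathbb R^{d+\nu}$. Corollary 2.1 applies in that dimension and its Gaussian side is unchanged. So (3.2) still holds, with the same exponent $d$.

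(3) The proof of the lower bound uses only (1.2). By John's theorem, it therefore shows that

$$P(\theta\in tK)\le P(|\theta_1|\le t)^d,\qquad 0<t<1,$$

for every symmetric convex body $K\subset\mathbb R^d$ whose inscribed ellipsoid of maximal volume is the unit ball. The Gaussian version of this inequality is due to Schechtman and Schmuckenschläger [15].

### 3.2. Preliminaries and proofs

We use Ball's form [1] of the Brascamp–Lieb inequality [4]. It states that if unit vectors $u_i$ and weights $c_i>0$ satisfy (1.2), then for nonnegative integrable functions $f_i$ on $\mathbb R$,

$$\int_{\mathbb R^d}\prod_if_i(\langle x,u_i\rangle)^{c_i}\,dx\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{c_i}.$$

Let each $f_i$ be the standard normal density restricted to a Borel set $A$. By (1.2), $\sum_ic_i\langle x,u_i\rangle^2=|x|^2$, and so

$$P\big(\langle G,u_i\rangle\in A\text{ for all }i\big)\le P(G_1\in A)^d. \tag{3.3}$$

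**Lemma 3.1.** *Let $P(|\theta_1|>t)=p$. If $d\to\infty$ and $dp\to a\in(0,\infty)$, then*

$$\liminf P\big(\max_{j\le d}|\theta_j|\le t\big)\ge e^{-a}.$$

*The same holds with the absolute values removed.*

*Proof of Theorem 3.1.* The upper bound is the union bound. For the lower bound, choose $z$ with $P(|G_1|>z)=p$. By Corollary 2.1 and (3.3) with $A=[-z,z]$,

$$1-S(p)\le P\big(\max_i|\langle G,u_i\rangle|\le z\big)\le(1-p)^d.$$

For the one-sided test, choose $z$ with $P(G_1>z)=p$ and take $A=(-\infty,z]$. The last statement follows from $(1-\alpha/n)^d\le e^{-\alpha d/n}$. □

*Proof of Theorem 3.2.* Partition $\{1,\ldots,n\}$ into $d$ nonempty blocks. Choose a design whose residual space is spanned by the indicator vectors of the blocks. Then $r_i=\theta_j$ for all $i$ in the $j$th block, so the test is based on $\theta_1,\ldots,\theta_d$, and $S(p)\le dp$. Together with Theorem 3.1, this proves a).

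For b), put $p=\alpha/n$, so that $dp\to b\alpha$. Theorem 3.1 gives $\liminf S_*\ge1-e^{-b\alpha}$. Lemma 3.1, applied to the block design, gives $\limsup S_*\le1-e^{-b\alpha}$. □

### 3.3. Examples

**Example 3.1** (Multiple regression). Let $n=50$, $\operatorname{rank}X=5$ and $\alpha=0.05$. Whatever the covariates are, the size lies between $0.044$ and $0.05$. The lower bound obtained from [3, 5] is $0.022$.

**Example 3.2** (Matched pairs). Let $n=2d$, with a separate mean for each pair of observations. The two residuals in a pair have opposite signs and equal magnitudes. The size of the two-sided test is then at most $\alpha/2$, and by Lemma 3.1 and Theorem 3.1 it tends to $1-e^{-\alpha/2}$. Thus a common design is asymptotically least favorable.

## 4. One-sided slippage tests

### 4.1. Setup

Consider $k\ge2$ normal samples of sizes $m_1,\ldots,m_k$, with $n=\sum_im_i\ge3$. Under the null hypothesis, all observations $Y_{ij}$ have the same mean and variance. The slippage test of [9] asks whether one mean has moved to the right. It is based on the deviates

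$$b_i=\frac{\bar Y_i-\bar Y}{\sqrt{(1/m_i-1/n)\sum_{l,j}(Y_{lj}-\bar Y)^2}},\qquad i=1,\ldots,k.$$

Here $b_i=\langle\theta,u_i\rangle$ with $d=n-1$. Since $\operatorname{Cov}(\bar Y_i-\bar Y,\bar Y_j-\bar Y)=-\sigma^2/n$ for $i\ne j$, the vectors $u_i$ have negative inner products.

### 4.2. Main result

The inequality of Doornbos and Prins concerns two deviates at a time. To our knowledge, the following joint form is new.

**Theorem 4.1.** *Let $u_1,\ldots,u_k$ be unit vectors in $\mathbb R^d$, $d\ge2$, with $\langle u_i,u_j\rangle\le0$ for $i\ne j$. Then for all $t_1,\ldots,t_k\in(0,1)$,*

$$P\big(\langle\theta,u_i\rangle\le t_i\text{ for all }i\big)\le\prod_{i=1}^kP\big(\langle\theta,u_i\rangle\le t_i\big). \tag{4.1}$$

*In particular, if the deviates $b_i$ are tested at levels $p_i\in(0,1/2)$ with $\sum_ip_i=\alpha$, then the size lies between $1-\prod_i(1-p_i)\ge1-e^{-\alpha}$ and $\alpha$.*

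*Proof.* Choose $z_i>0$ with $P(G_1>z_i)=P(\theta_1>t_i)$. The $u_i$ are distinct and (2.1) holds. By Theorem 2.1, the left side of (4.1) is at most $P(\langle G,u_i\rangle\le z_i\text{ for all }i)$. Slepian's inequality [17] states that such a probability does not decrease when correlations increase and variances are kept fixed. Raising all the correlations to zero bounds it by $\prod_iP(G_1\le z_i)$, which is the right side of (4.1). □

**Remark.** The residuals in a single sample or a one-way layout have nonpositive correlations. For the one-sided outlier test in these models, the exponent $d$ in (3.2) therefore improves to $n$.

## 5. Multivariate outlier tests

### 5.1. Setup

Now let $Y=XB+\mathcal E$ be an $n\times q$ matrix, where the rows of $\mathcal E$ are iid $N(0,\Sigma)$, $\Sigma$ is positive definite, and $1\le q<d$. Let $\hat{\mathcal E}=(I-H)Y$ have rows $e_i^T$, and put

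$$D_i=e_i^T\big(\hat{\mathcal E}^T\hat{\mathcal E}\big)^{-1}e_i/c_i.$$

For a single sample, $1-D_i$ is the ratio of determinants used by Wilks [19].

We can write $\hat{\mathcal E}=LW\Sigma^{1/2}$, where $W$ is a $d\times q$ matrix of iid standard normal variables. Then $D_i=|\Pi u_i|^2$, where $\Pi=W(W^TW)^{-1}W^T$ projects onto a uniformly random $q$-dimensional subspace of $\mathbb R^d$. Each $D_i$ has the Beta$(q/2,(d-q)/2)$ distribution. For $p\in(0,1)$, let $t$ satisfy $P(D_1>t)=p$, and put $S_q(p)=P(\max_iD_i>t)$.

### 5.2. Main results

**Theorem 5.1.** *Let $1\le q<d$.*

a) *For every design,*

$$\frac{dp}{1+(d-1)p}\le S_q(p)\le np.$$

*For every $n\ge d$, there is a design with $S_q(p)\le dp$.*

b) *If $\rho_{ij}^2\le2/(\pi d)$ for all $i\ne j$, then the size of the Bonferroni test lies between $\alpha-\alpha^2/2$ and $\alpha$. This applies to Wilks's test for a single sample, for all $n\ge q+2$.*

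In the setting of Example 3.1, part a) gives a size of at least $0.043$ for every $q\le44$.

For $q\ge2$, the Gaussian statistics are no longer a common multiple of the Studentized ones, and the proof of Theorem 2.1 does not apply. We use the following inequality in its place.

**Lemma 5.1.** *Let $u,v$ be unit vectors and $\rho=|\langle u,v\rangle|$. Let $\kappa$ be the correlation between $\mathbf 1\{|\Pi u|^2>t\}$ and $\mathbf 1\{|\Pi v|^2>t\}$, where $0<t<1$. Then $\kappa\le\rho^2$. Moreover, $\kappa\le0$ if $\rho^2\le2/(\pi d)$.*

*Proof of Theorem 5.1.* Let $Z=\sum_ic_i\mathbf 1\{D_i>t\}$, so that $EZ=dp$. By (1.2), $\sum_jc_j\rho_{ij}^2=1$ for every $i$. Lemma 5.1 then gives

$$\operatorname{Var}Z\le p(1-p)\sum_{i,j}c_ic_j\rho_{ij}^2=dp(1-p).$$

By the Cauchy–Schwarz inequality,

$$S_q(p)=P(Z>0)\ge\frac{(EZ)^2}{EZ^2}\ge\frac{d^2p^2}{d^2p^2+dp(1-p)}=\frac{dp}{1+(d-1)p}.$$

The upper bound is the union bound. The block design in the proof of Theorem 3.2 has only $d$ distinct statistics $D_i$, so $S_q(p)\le dp$ for that design. This proves a).

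Under the condition in b), Lemma 5.1 gives $P(D_i>t,\,D_j>t)\le p^2$ for $i\ne j$. With $p=\alpha/n$, the second Bonferroni inequality yields

$$S_q(p)\ge np-\binom n2p^2\ge\alpha-\frac{\alpha^2}2.$$

For a single sample, $d=n-1\ge2$ and $\rho_{ij}^2=1/d^2\le2/(\pi d)$. □

## 6. Summary

The accuracy of the Bonferroni outlier test can be guaranteed without inspecting the design. Its size is at least $1-(1-\alpha/n)^d$, the same bound that holds when the variance is known. In the worst case, the test uses the fraction $d/n$ of its nominal level, to first order in $\alpha$. That first-order answer remains valid for multivariate responses of any dimension $q<d$. When the number of regression coefficients is small compared with $n$ and $\alpha$ is small, an exact critical value can therefore gain little.

Two finer points are not determined here. For fixed $d$ and $p$, we locate the minimum size only in the interval from $1-(1-p)^d$ to $dp$, which has length at most $(dp)^2/2$. We do not prove that the block design attains the minimum exactly. For $q\ge2$, our lower bound is slightly smaller than $1-(1-p)^d$, and we do not know whether the latter holds in general.

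## Appendix: Mathematical proofs

### A1. Proof for the comparison theorem

*Proof of Lemma 2.1.* Condition (2.1) says exactly that $u_i\in C_i$. Since $C_i$ is a convex cone,

$$C_i+\lambda u_i\subset C_i,\qquad\lambda\ge0. \tag{A1.1}$$

Write $\theta=\xi u_i+\sqrt{1-\xi^2}\,\omega$, where $\xi=\langle\theta,u_i\rangle$. Then $\omega$ is uniform on the unit sphere of $u_i^\perp$ and is independent of $\xi$. Because $C_i$ is a cone, a version of the conditional probability is

$$N_i(x)=P\Big(\frac{x}{\sqrt{1-x^2}}\,u_i+\omega\in C_i\Big).$$

The coefficient of $u_i$ increases with $x$, so by (A1.1) the event grows with $x$. □

### A2. Proof for the block design

*Proof of Lemma 3.1.* Write $\theta=G/|G|$, $s=t\sqrt d$ and $\epsilon=d^{-1/4}$. By the exponential tail bounds for $\chi^2_d$,

$$\eta:=P\big(\big||G|/\sqrt d-1\big|>\epsilon\big)=o(1/d)=o(p).$$

Let $p_\pm=P(|G_1|>s(1\pm\epsilon))$. Since $p=P(|G_1|>t|G|)$,

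$$p_+\le p+\eta,\qquad p\le p_-+\eta.$$

The second inequality shows that $s=O(\sqrt{\log d})$. The hazard rate of the standard normal distribution at $x\ge0$ is at most $x+1$. Therefore

$$p_-/p_+\le\exp\{2\epsilon s\,[s(1+\epsilon)+1]\}\to1,$$

and hence $p_-\le(1+o(1))\,p$.

If $\max_j|G_j|\le s(1-\epsilon)$ and $|G|\ge\sqrt d\,(1-\epsilon)$, then $\max_j|\theta_j|\le t$. Thus

$$P\big(\max_j|\theta_j|\le t\big)\ge(1-p_-)^d-\eta\ge e^{-a}-o(1).$$

In the one-sided case, $t>0$ for large $d$. The same argument applies with $G_j$ and $\theta_j$ in place of $|G_j|$ and $|\theta_j|$. □

### A3. Proof for multivariate tests

*Proof of Lemma 5.1.* By rotation invariance, $\kappa$ depends only on the angle $\gamma=\arccos\rho\in[0,\pi/2]$. Write it as $\kappa(\gamma)$, and put $p=P(|\Pi u|^2>t)$.

**Step 1: convexity.** Fix orthonormal vectors $v_1,v_2$ and let $v(\phi)=v_1\cos\phi+v_2\sin\phi$. The function $\phi\mapsto|\Pi v(\phi)|^2$ is a constant plus a sinusoid of period $\pi$. So the set $I$ on which it exceeds $t$ is an arc of $\mathbb R/\pi\mathbb Z$, of random length $\ell\in[0,\pi]$. For $\gamma\le\pi/2$, the set of $\phi\in I$ with $\phi+\gamma\notin I$ has length $\min(\gamma,\ell,\pi-\ell)$. On the other hand, for each $\phi$,

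$$P(\phi\in I,\ \phi+\gamma\notin I)=p(1-p)\,[1-\kappa(\gamma)].$$

Integrating over $\phi$ gives

$$p(1-p)\,[1-\kappa(\gamma)]=\frac1\pi E\min(\gamma,\ell,\pi-\ell).$$

Hence $\kappa$ is continuous, convex and nonincreasing on $[0,\pi/2]$, with $\kappa(0)=1$.

**Step 2: small correlations.** Let $\theta$ be independent of $\Pi$. Since $\Pi$ has rank $q$ almost surely, $P(|\Pi\theta|^2>t\mid\Pi)=p$. The indicators for $u$ and for $\theta$ are therefore uncorrelated, that is,

$$E\,\kappa(\arccos|\theta_1|)=0. \tag{A3.1}$$

Let $\bar\gamma=E\arccos|\theta_1|$. By Jensen's inequality, $\kappa(\bar\gamma)\le0$, and so $\kappa\le0$ on $[\bar\gamma,\pi/2]$. Since $\arccos$ is concave on $[0,1]$,

$$\cos\bar\gamma\ge E|\theta_1|=\frac{E|G_1|}{E|G|}\ge\sqrt{\frac2{\pi d}}. \tag{A3.2}$$

This proves that $\kappa\le0$ when $\rho^2\le2/(\pi d)$.

**Step 3: $d\le6$.** By (A3.2), $\pi/2-\bar\gamma\ge1/\sqrt{3\pi}>0.325$, so $\bar\gamma<5/4$. For $\gamma\le\bar\gamma$, convexity gives

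$$\kappa(\gamma)\le1-\gamma/\bar\gamma\le1-4\gamma/5.$$

It remains to check that $\sin^2\gamma\le4\gamma/5$ on $[0,\pi/2]$. The ratio $\sin^2\gamma/\gamma$ has the values $0$ and $2/\pi$ at the endpoints. At an interior critical point, $\tan\gamma=2\gamma$, which forces $\gamma>1$. There the ratio equals $4\gamma/(1+4\gamma^2)<4/5$. Thus $\kappa(\gamma)\le\cos^2\gamma=\rho^2$ for $\gamma\le\bar\gamma$, and Step 2 covers $\gamma\ge\bar\gamma$.

**Step 4: $d\ge7$.** By Step 2, we may assume that $2/(\pi d)<\rho^2<1$. As a function of $(u,v)$, $\kappa$ is a continuous, positive definite kernel on the sphere that depends only on $\langle u,v\rangle$. By Schoenberg's theorem [16],

$$\kappa=\sum_{k\ge0}a_kQ_k(\rho),\qquad a_k\ge0,\qquad\sum_ka_k=1,$$

where the $Q_k$ are the Gegenbauer polynomials for the sphere of $\mathbb R^d$, normalized by $Q_k(1)=1$. The kernel is even in $\langle u,v\rangle$, so $a_k=0$ for odd $k$. By (A3.1), $a_0=0$. It therefore suffices to show that $Q_k(\rho)\le\rho^2$ for even $k\ge2$.

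By Laplace's integral formula,

$$Q_k(\rho)=E\big(\rho+i\sqrt{1-\rho^2}\,\zeta\big)^k,$$

where $\zeta$ is a coordinate of a uniform point on the unit sphere of $\mathbb R^{d-1}$. Here $E\zeta^2=1/(d-1)$ and $E\zeta^4=3/(d^2-1)$. For $k=2$,

$$Q_2(\rho)=\rho^2-\frac{1-\rho^2}{d-1}\le\rho^2.$$

For $k\ge4$, since $\rho^2+(1-\rho^2)\zeta^2\le1$,

$$|Q_k(\rho)|\le E\big[\rho^2+(1-\rho^2)\zeta^2\big]^2=\rho^4+\frac{2\rho^2(1-\rho^2)}{d-1}+\frac{3(1-\rho^2)^2}{d^2-1}.$$

The right side is at most $\rho^2$ if and only if $d(d-2)\rho^2\ge3$. This holds because

$$d(d-2)\rho^2>\frac{2(d-2)}\pi\ge\frac{10}\pi>3.\qquad\square$$
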